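\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\barM}{\overline{\mathrm{M}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bY}{\boldsymbol{Y}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Rigidity and multiplicities of stable log maps]
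{Rigidity of underlying maps\\ and multiplicities of reducible stable log maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, van Garrel, Katz and Takahashi determined the genus $0$ stable log maps
onto a union of two rigid maximally tangent curves in a surface, together with
their multiplicities. We give a short proof of their theorem. After the collapsed
component of the domain is contracted, a binomial identity and Nakayama's lemma
show that the underlying stable map is constant in every infinitesimal family.
The log structures on the constant family can then be listed directly, which gives
the number of maps and their multiplicities at the same time.
\end{abstract}

\keywords{Log Gromov--Witten theory, stable log maps, log Calabi--Yau surfaces}
\subjclass[2020]{14N35, 14A21, 14D15}

\maketitle

\section{Introduction}

Let $D$ be an effective divisor on a smooth complex surface $X$. A proper integral
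rational curve $Z\not\subset D$ is \emph{maximally tangent} to $D$ if exactly one
point of its normalization lies over $D$. Such curves are counted by the moduli
stack $\barM_\beta=\barM_\beta(X,D)$ of basic stable log maps of genus $0$, class
$\beta$ and maximal tangency \cite{GS13,Chen14,AC14}. When two of them meet $D$ at
the same point, their union enters the count as well. This paper gives a simpler
proof of the theorem of \cite{CGKT} that computes its contribution.

\subsection{Contribution of a union of two curves}

\begin{Theorem}[{\cite[Theorem 1.14]{CGKT}}]\label{main}
For $i=1,2$, let $Z_i\subset X$ be a rational curve of class $\beta_i$, maximally
tangent to $D$, and put $d_i=D.Z_i$. Suppose that
\begin{enumerate}
\item both curves meet $D$ at the same smooth point $P$ of $D$,
\item $(K_X+D).\beta_i=0$ and the normalization $f_i\colon\PP^1\to Z_i\subset X$
is an immersion, and
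\item $(Z_1.Z_2)_P=\min\{d_1,d_2\}$.
\end{enumerate}
Put $d=\gcd(d_1,d_2)$ and $e_i=d_i/d$. Then exactly $d$ points of
$\barM_{\beta_1+\beta_2}$ have image $Z_1\cup Z_2$. Each is isolated, has trivial
automorphism group, and has local ring $\CC[t]/(t^{\min\{e_1,e_2\}})$.

If moreover $X$ is projective and $(X,D)$ is log smooth, their total contribution
to the log Gromov--Witten invariant $\mathcal{N}_{\beta_1+\beta_2}(X,D)$ is
$\min\{d_1,d_2\}$.
\end{Theorem}

The analogue for relative stable maps was proved earlier by Takahashi \cite{Tak17}.
In that theory there is a single point, of length $\min\{d_1,d_2\}$. The results of
\cite{CGKT} on sheaves and irreducible curves are independent of
Theorem~\ref{main}, and we do not discuss them.

\subsection{Overview of methods}

The only earlier proof of Theorem~\ref{main} known to us is the original one
\cite[Section 5]{CGKT}. It expands a log map over $\CC[s]/(s^{n+1})$ at both nodes
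of the domain and derives gluing conditions on the coefficients. With these it
constructs explicit families, determines their isomorphisms, classifies the closed
points, computes the tangent spaces, and shows that the families do not extend
further.

We replace this by two steps, each carried out over an arbitrary Artinian base.
\begin{enumerate}
\item[(A)] \emph{The underlying stable map is constant}
(Proposition~\ref{constant}). The domain is a chain $C_1\cup C_0\cup C_2$ with
$C_0$ collapsed. Let $\mu_1,\mu_2$ be the smoothing parameters of its nodes.
Contracting $C_0$ leaves one node, with parameter $\mu_1\mu_2$. To first order in
the $\mu_i$, the map therefore splits into deformations of $f_1$ and $f_2$. These
are still maximally tangent, hence trivial, and it follows that $\mu_1=\mu_2=0$.
\item[(B)] \emph{The log enhancements of the constant family are parametrized by}
\[
\Spec\CC[t,\zeta]/(t^{e_1},\,t^{e_2},\,\zeta^d-c)
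\]
for a constant $c\neq0$ (\S\ref{count}).
\end{enumerate}
No coefficient expansions, tangent space computation or separate bounds on the
length are needed.

Several ingredients come from \cite{Tak17,CGKT}: the coordinates on the versal
curve, the shape of the map on $C_0$, the rigidity of each $Z_i$, and the idea of
comparing the two branches along $D$. The relation \eqref{balance} below corresponds
to the comparison behind \cite[Lemma 5.16]{CGKT}. For counts of log enhancements in
other settings, see \cite{ACGS}. The contraction is the usual stabilization after
forgetting a marked point \cite{Knu83}. What is new is its use, with Nakayama's
lemma, to reduce all the deformation theory to that of $Z_1$ and $Z_2$ separately.
The proof uses no result of \cite{Tak17,CGKT}.

\section{Basic stable log maps}\label{basic}

We collect the general facts that we use. Apart from its last assertion,
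Theorem~\ref{main} concerns only a neighborhood of $Z_1\cup Z_2$, so we take $D$ to
be smooth. Log structures are fine and saturated, with structure map
$\alpha\colon\cM\to\cO$. The \emph{class} of a section of $\cM$ is its image in the
ghost sheaf $\overline{\cM}=\cM/\cO^\times$. The log structure of $X$ is freely
generated by a local equation $y$ of $D$. Thus enhancing a morphism of schemes
$f\colon\cC\to X$ to a log morphism amounts to choosing a section $f^\flat y$ of
$\cM_\cC$ with $\alpha(f^\flat y)=f^*y$.

\subsection{Log curves}\label{logcurves}

See \cite{Kato00} and \cite[\S1.1 and Appendix A]{GS13}. A versal family of marked
prestable curves over a base $B$ carries divisorial log structures. They are given
by the discriminant in $B$, and by its preimage and the marked sections in the total
space. Suppose that a family $\cC/S$ is pulled back from it along $S\to B$. Then
making $\cC/S$ a log curve is equivalent, by pullback, to choosing a log structure
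on $S$ and an enhancement of $S\to B$ to a log morphism. This is an equivalence of
groupoids.

Let $S$ have a single point, and put $Q=\overline{\cM}_S$. Away from the special
points (nodes and markings), $\overline{\cM}_\cC$ is constant with stalk $Q$. At a
marked point the stalk is $Q\oplus\NN$, and the second component of a class is its
\emph{contact order}. At a node $R$ with equation $uz=\mu$, the log structure is
generated over $\cM_S$ and the units by lifts $\bu,\bz$ of $u,z$. Their product lies
in $\cM_S$ and has a nonzero class $\rho_R\in Q$.

\subsection{Basicness}\label{basicness}

See \cite[\S1.5]{GS13}. Let $f$ be a stable log map over such an $S$. For a component
$E$ of the domain, let $\varphi_E\in Q$ be the class of $f^\flat y$ at its generic
point. It is zero unless $f(E)\subset D$. A node $R$ joining $E$ and $E'$ gives a
relation $\varphi_E-\varphi_{E'}=k_R\rho_R$ with $k_R\in\ZZ$.

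Form the abelian group with these relations on the symbols $\rho_R$ and $\varphi_E$,
where $\varphi_E=0$ if $f(E)\not\subset D$, and divide by its torsion. Let
$Q^{\mathrm{basic}}$ be the saturation of the submonoid generated by the symbols.
Then $f$ is \emph{basic} if $Q^{\mathrm{basic}}\to Q$ is an isomorphism.

\subsection{Moduli}\label{moduli}

See \cite[Theorems 0.1--0.3 and Section 5]{GS13}. The stack $\barM_\beta$
parametrizes basic stable log maps of genus $0$ and class $\beta$ with one marked
point, at which $f^\flat y$ has contact order $D.\beta$. It is a Deligne--Mumford
stack, locally of finite type.

For $X$ projective and $(X,D)$ log smooth, $\barM_\beta$ is proper and has a perfect
obstruction theory of virtual dimension $-(K_X+D).\beta$ relative to the stack of
log curves. The latter stack is log smooth over $\CC$, hence smooth where $Q=\NN$.
The invariant $\mathcal{N}_\beta(X,D)$ is the degree of the resulting virtual class
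\cite{BF97}.

\section{Proof of Theorem \ref{main}}

\begin{Notation}\label{coords}
Put $w=d_1+d_2$. Let $C_i\cong\PP^1$ be the domain of $f_i$ and $R_i\in C_i$ the
point over $P$. Since $R_i$ is the only such point and $f_i$ is an immersion, $Z_i$
is smooth at $P$.

Choose an affine neighborhood $W$ of $P$ and $x,y\in\cO(W)$ forming local
coordinates at $P$, such that $y$ defines $D\cap W$ and $dx$ is nonzero on the
tangent lines of both $Z_i$ at $P$. Choose a coordinate $u_i$ on $C_i$, vanishing at
$R_i$, with $f_i(\infty)\notin W$ and
\[
f_i^*x=u_i+O(u_i^2),\qquad f_i^*y=c_iu_i^{d_i}+O(u_i^{d_i+1}),\qquad c_i\in\CC^\times.
\]
Near $P$ the curve $Z_i$ is a formal graph $y=c_ix^{d_i}+\cdots$. Hypothesis (3)
therefore gives
\begin{equation}\label{generic}
c_1\neq c_2\quad\text{if } d_1=d_2 .
\end{equation}
\end{Notation}

\subsection{The underlying stable map}

Let $C=C_1\cup C_0\cup C_2$ be the chain obtained by attaching $C_0\cong\PP^1$ at
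$R_1$ and $R_2$, and mark a third point $p\in C_0$. Let $f_0\colon(C,p)\to X$ be the
stable map that restricts to $f_i$ on $C_i$ and sends $C_0$ to $P$. Since
$Z_1\ne Z_2$ by (3), its automorphism group scheme is trivial. The next lemma is a
case of \cite[Corollary 2.10]{CGKT2}.

\begin{Lemma}\label{shape}
If a $\CC$-point $f$ of $\barM_{\beta_1+\beta_2}$ has image $Z_1\cup Z_2$, then its
underlying stable map is $f_0$.
\end{Lemma}

\begin{proof}
The image cycle has degree $w$ on $D$, so it is $Z_1+Z_2$. Thus the non-collapsed
components are $C_1$ and $C_2$. By stability a collapsed component contains at least
two nodes, so the dual tree is a chain with ends $C_1$ and $C_2$. Every inner
component must carry the marked point $p$, so there is at most one.

The section $f^\flat y$ is invertible at the generic point of $C_i$ but not at $R_i$.
By \S\ref{logcurves}, $R_i$ is a special point. If there is an inner component, this
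finishes the proof. Otherwise we may assume $p\in C_1$, and then $p=R_1$ because
$f(p)\in D$. The special point $R_2$ must be the node. So the node maps to $P$ and
equals $R_1=p$, which is impossible.
\end{proof}

\subsection{Coordinates and log structures}

Let $B=\Spec\CC[\mu_1,\mu_2]$, and give $(\PP^1)^3$ the coordinates $u_1$, $u_2$ and
$z_1=1/z_2$. The homogenizations of
\[
u_1z_1=\mu_1,\qquad u_2z_2=\mu_2
\]
define a family of curves in $(\PP^1)^3\times B$, which we mark by $z_1=z_2=-1$. Its
central fiber is $(C,p)$. The family is versal there, because the $\mu_i$ smooth the
two nodes and $(C,p)$ has no nontrivial locally trivial deformations.

Let $U_i$ be the chart on which $u_i$ and $z_i$ are finite. The functions $\mu_i$,
$u_i$, $z_i$ and
\[
Y_i=u_i^{d_i}(1+z_i)^w
\]
are sections of the divisorial log structure on $U_i$. We use bold letters for these
sections and their pullbacks. Since $z_1^{-d_1}(1+z_1)^w=z_2^{-d_2}(1+z_2)^w$, we have
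\begin{equation}\label{overlap}
\bmu_2^{d_2}\,\bY_1=\bmu_1^{d_1}\,\bY_2\quad\text{on }U_1\cap U_2 .
\end{equation}

From now on $S=\Spec A$, where $(A,\fm)$ is a finite-dimensional local
$\CC$-algebra. Let $f\colon\cC\to X$ be a stable log map over $S$, with contact order
$w$ at $p$, whose closed fiber has underlying stable map $f_0$. By versality we may
identify $\cC$ with the pullback of the above family along some $S\to B$. By
\S\ref{logcurves}, the log curve is then given by a triple $(\cM_S,\bmu_1,\bmu_2)$,
with $\bmu_i\in\cM_S$ lifting $\mu_i\in\fm$. Let $\rho_i$ be the class of $\bmu_i$.
Put $V=f^{-1}(W)$, so that $C_0\subset V\subset U_1\cup U_2$.

\begin{Lemma}\label{class}
The sections $f^\flat y$ and $\bY_i$ differ by a unit on $V\cap U_i$. The map $f$ is
basic if and only if
\begin{equation}\label{basiccond}
\overline{\cM}_S=\NN,\qquad \rho_1=e_2,\qquad \rho_2=e_1 .
\end{equation}
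\end{Lemma}

\begin{proof}
At $R_i$, write $f^\flat y$ as a unit times $\boldsymbol{q}\,\bu_i^k\bz_i^l$ with
$\boldsymbol{q}\in\cM_S$ and $k,l\geq0$. At the generic point of $C_i$ this section
is invertible, and it has the class of $\boldsymbol{q}\bmu_i^l$. Hence
$\boldsymbol{q}$ is a unit and $l=0$. Applying $\alpha$ and restricting to $C_i$
gives $k=d_i$.

So $f^\flat y$ and $\bY_i$ have the same class at $R_i$, and therefore at all
non-special points of $V\cap U_i$. Both have contact order $w$ at $p$, so their
classes agree everywhere on $V\cap U_i$.

In particular, the relations of \S\ref{basicness} are
$\varphi_{C_0}=d_1\rho_1=d_2\rho_2$. They give $Q^{\mathrm{basic}}=\NN$, with
$(\rho_1,\rho_2,\varphi_{C_0})=(e_2,e_1,de_1e_2)$.
\end{proof}

Assume from now on that $f$ is basic. Fix integers $a,b$ with $ae_2+be_1=1$. By
\eqref{basiccond}, the elements
\[
\bt=\bmu_1^{a}\bmu_2^{b},\qquad \zeta=\bmu_1^{-e_1}\bmu_2^{e_2}
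\]
of $\cM_S^{\mathrm{gp}}$ have classes $1$ and $0$. Thus $\zeta\in A^\times$, and
\begin{equation}\label{param}
\cM_S=\bt^{\NN}\times A^\times,\qquad
\bmu_1=\zeta^{-b}\bt^{e_2},\qquad \bmu_2=\zeta^{a}\bt^{e_1}.
\end{equation}
Put $t=\alpha(\bt)$. Conversely, \eqref{param} defines a triple from any $t\in\fm$
and $\zeta\in A^\times$. So \emph{triples satisfying \eqref{basiccond} correspond, up
to unique isomorphism, to pairs $(t,\zeta)\in\fm\times A^\times$.}

By \eqref{overlap}, the sections $\bY_1$ and $\zeta^{-d}\bY_2$ glue to a section
$\bY$ on $U_1\cup U_2$. Lemma~\ref{class} now says that
\begin{equation}\label{hY}
f^\flat y=h\,\bY\quad\text{for a unique }h\in\cO_\cC(V)^\times .
\end{equation}
On the closed fiber, $h$ is constant along $C_0$. Restricting \eqref{hY} to $C_1$ and
to $C_2$ shows that this constant equals both $c_1$ and $\zeta^dc_2$. Hence
\begin{equation}\label{zeta}
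\zeta^d\equiv c_1/c_2 \pmod{\fm}.
\end{equation}

\subsection{Rigidity}

We first prove the standard fact that $Z_i$ is rigid as a maximally tangent curve.
The constant families over $S$ defined by $f_i$ and $f_0$ are denoted by the same
letters.

\begin{Lemma}\label{rigid}
Let $g\colon C_i\times S\to X$ be a deformation of $f_i$ such that
$g^*D=d_i\cdot\{u_i=s\}$ for some $s\in\fm$. Then $g=f_i\circ\theta$, where $\theta$
is an $S$-automorphism of $C_i\times S$ that is the identity on the closed fiber and
carries $\{u_i=s\}$ to $\{u_i=0\}$. In particular $g^*x$ vanishes on $\{u_i=s\}$.
\end{Lemma}

\begin{proof}
After a translation we may assume $s=0$. We use induction on $\dim_\CC A$, the case
$A=\CC$ being trivial. Take $0\neq\varepsilon\in\fm$ with $\varepsilon\fm=0$. The
automorphism obtained over $A/(\varepsilon)$ lifts to a M\"obius transformation over
$A$ fixing $0$. So we may assume $g=f_i+\varepsilon v$ with
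$v\in H^0(C_i,f_i^*T_X)$. The hypothesis implies that $u_i^{d_i}$ divides $v(y)$,
that is, $v$ is a section of $f_i^*T_X(-\log D)$.

The differential $T_{C_i}(-R_i)\to f_i^*T_X(-\log D)$ vanishes nowhere. Indeed, $f_i$
is an immersion, and at $R_i$ the differential sends $u_i\partial_{u_i}$ to
$d_i\,y\partial_y$. Its cokernel is a line bundle of degree
$-(K_X+D).\beta_i-1=-1$, which has no nonzero sections. Hence $v$ comes from a vector
field $\xi$ on $C_i$ vanishing at $R_i$, and we take
$\theta=\mathrm{id}+\varepsilon\xi$.
\end{proof}

\begin{Proposition}\label{constant}
The family of marked stable maps underlying $f$ is isomorphic to the constant
family $f_0$.
\end{Proposition}

\begin{proof}
Projection to the coordinates $(u_1,u_2)$ is a morphism
\[
\pi\colon\cC\longrightarrow\cC'=\{u_1u_2=\mu_1\mu_2\}\subset(\PP^1)^2\times S
\]
that contracts $C_0$ and is an isomorphism elsewhere. We have
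$\pi_*\cO_\cC=\cO_{\cC'}$. This is clear for $A=\CC$. Since both curves are flat over
$S$, it follows in general by induction on $\dim_\CC A$ and the five lemma. As $V$
contains $C_0$ and $W$ is affine, the underlying morphism of $f$ descends to
$g\colon\cC'\to X$. The unit $h$ of \eqref{hY} descends too.

We claim that the ideal $J=(\mu_1,\mu_2)\subset A$ is zero. By Nakayama's lemma it is
enough to prove this over $A/\fm J$, so suppose that $\fm J=0$. Then
$\mu_1\mu_2=0$, and $\cC'$ is the union of $C_1\times S$ and $C_2\times S$ along
$u_1=u_2=0$. Let $g_i$ be the restriction of $g$ to $C_i\times S$.

Where $u_i$ is invertible we have $z_i=\mu_i/u_i$. Since $\mu_i^2=0$, this gives
\begin{equation}\label{binomial}
Y_i=u_i^{d_i}\Bigl(1+\frac{\mu_i}{u_i}\Bigr)^{w}
   =u_i^{d_i}+w\mu_iu_i^{d_i-1}
   =(u_i-s_i)^{d_i},\qquad s_i=-\frac{w\mu_i}{d_i}.
\end{equation}
By \eqref{hY} we obtain
\[
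g_1^*y=h\,(u_1-s_1)^{d_1},\qquad g_2^*y=\zeta^{-d}h\,(u_2-s_2)^{d_2}.
\]
These identities extend across $u_i=0$, because $u_i$ is not a zero divisor on
$C_i\times S$. So $g_i^*D=d_i\cdot\{u_i=s_i\}$, and Lemma~\ref{rigid} applies.

It shows that $g_i^*x=(u_i-s_i)k_i$ for a function $k_i$ regular near $R_i$. By
Notation~\ref{coords} we have $k_i(0)\equiv1\pmod\fm$. Since $\fm s_i=0$, the value
of $g_i^*x$ at $u_i=0$ is $-s_i$. But $g_1$ and $g_2$ agree there, so
\begin{equation}\label{balance}
\frac{\mu_1}{d_1}=\frac{\mu_2}{d_2}.
\end{equation}
There are two cases.
\begin{itemize}
\item If $d_1\neq d_2$, then by \eqref{param} one of $\mu_1,\mu_2$ is the product of
the other with an element of $\fm$. It lies in $\fm J=0$, so both vanish by
\eqref{balance}.
\item If $d_1=d_2$, then $\mu_2=\zeta\mu_1$, and \eqref{balance} reads
$(\zeta-1)\mu_1=0$. By \eqref{generic} and \eqref{zeta}, $\zeta-1$ is a unit, so again
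both vanish.
\end{itemize}
This proves the claim.

Return to the original $A$. Now $J=0$, so $\cC=C\times S$, and the preceding argument
applies over $A$ with $s_1=s_2=0$. Lemma~\ref{rigid} gives $g_i=f_i\circ\theta_i$
with $\theta_i$ fixing $R_i\times S$. The $\theta_i$ and the identity of
$C_0\times S$ glue to the required isomorphism.
\end{proof}

\subsection{Log structures on the constant family}\label{count}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the groupoid of $A$-points of $\barM_{\beta_1+\beta_2}$ whose closed fiber
has image $Z_1\cup Z_2$. By Lemma~\ref{shape} and Proposition~\ref{constant}, the
underlying family of such a point is isomorphic to the constant family $f_0$. The
isomorphism is unique, since $f_0$ has no nontrivial automorphisms. So it suffices to
classify the basic, maximally tangent log enhancements of the constant family. For
this family we take $S\to B$ to be the constant map $\mu_1=\mu_2=0$.

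By \eqref{param}, the log curve is given, up to unique isomorphism, by a pair
$(t,\zeta)\in\fm\times A^\times$ with $t^{e_1}=t^{e_2}=0$. By \eqref{hY}, the log map
is given by a unit $h$ on $V$ with
\[
h\,\alpha(\bY)=f_0^*y .
\]
Conversely, any such $(t,\zeta,h)$ defines a stable log map with contact order $w$ at
$p$, and this map is basic by Lemma~\ref{class}.

On $C_0\times S$ both sides of the equation for $h$ vanish. On the other two
components it says
\[
h=f_1^*y/u_1^{d_1}\qquad\text{and}\qquad h=\zeta^d\,f_2^*y/u_2^{d_2}.
\]
These are units, with values $c_1$ at $R_1$ and $\zeta^dc_2$ at $R_2$. A function on
$C_0\times S$ is an element of $A$. Hence $h$ exists if and only if $\zeta^d=c_1/c_2$,
and it is then unique.

Our groupoid is therefore equivalent, naturally in $A$, to the set of $A$-points of
\[
T=\Spec\CC[t,\zeta]\big/\bigl(t^{e_1},\ t^{e_2},\ \zeta^d-c_1/c_2\bigr).
\]
This scheme is a disjoint union of $d$ copies of
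$\Spec\CC[t]/(t^{\min\{e_1,e_2\}})$. So there are $d$ points with image
$Z_1\cup Z_2$, they have no nontrivial automorphisms, and their complete local rings
are those of $T$. These rings are Artinian, so the points are isolated, and $T$ is
open and closed in $\barM_{\beta_1+\beta_2}$.

Finally, let $X$ be projective and $(X,D)$ log smooth. By \S\ref{moduli}, $T$ has a
perfect obstruction theory of virtual dimension $0$ over a smooth stack. Since $T$ is
a complete intersection of dimension $0$, its intrinsic normal cone is a vector bundle
stack of the same rank as the one given by the obstruction theory, so the two
coincide. The virtual class is thus $[T]$, of degree
$d\min\{e_1,e_2\}=\min\{d_1,d_2\}$.
\end{proof}

\begin{Remark}
Beyond $Z_1\neq Z_2$, hypothesis (3) was used only to exclude $\zeta\equiv1$ when
$d_1=d_2$. If $Z_1\neq Z_2$ and (3) fails, then $d_1=d_2=d$ and $c_1=c_2$. The same
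proof shows that there are still $d$ stable log maps, and that the $d-1$ of them with
$\zeta\neq1$ are isolated reduced points.
\end{Remark}

\section{Example: Comparison with relative stable maps}

\begin{Example}
The two conics of \cite[Example 6.1]{CGKT} are $y=x^2/2+\cdots$ and $y=x^2/8+\cdots$
near $P$. Here $d_1=d_2=2$ and $c_1/c_2=4$, so $T$ consists of the two reduced points
$\zeta=\pm2$.

For the same curves, \cite[Example 6.2]{CGKT} exhibits a nontrivial family of
relative stable maps over $\CC[s]/(s^2)$, with nodes $z_{11}z_{12}=s$ and
$z_{21}z_{22}=s/4$. In our coordinates $u_1=2z_{11}$, $u_2=8z_{21}$ and
$z_i=-z_{i2}$, so $\mu_1=\mu_2=-2s$. This agrees with \eqref{balance}. A first-order
family of basic stable log maps must also satisfy $\mu_2=\pm2\mu_1$, which explains
why this deformation does not appear on the logarithmic side.
\end{Example}

\end{document}
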